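\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{Nonlinear Schroedinger Equation in Arbitrarily Accelerated Frames:\\
Normalizable Vortices and the Rigidity of $q$-Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Plastino and Tsallis found a law that carries the $q$-plane waves of the Nobre--Rego-Monteiro--Tsallis equation ($1<q<2$) into a uniformly accelerated frame. We determine which other states obey it. The law extends to arbitrary translational motion in any dimension, it is the only pointwise law valid for all $q$-plane waves, and it holds for a free state $\Phi$ exactly when $\Phi^{1-q}$ is harmonic. This criterion leads to new exact solutions. For $q=1+1/n$, with $n\ge2$ an integer, there are smooth, square integrable vortices in the plane whose core obeys Newton's equation under any time dependent uniform force. We then classify the bounded or square integrable free states that obey the law. In every dimension, those without nodes are $q$-plane waves. In the plane, the only others are the vortices. In three dimensions, if $\Phi^{q-1}$ is analytic, the only others are straight vortex lines.
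\end{abstract}

\maketitle

Much can be learned about a dynamical theory by describing it from a moving laboratory. In classical mechanics, an acceleration of the observer can always be traded for a uniform force. Linear quantum mechanics has the same property: any wave function is carried to the moving frame by a translation and a change of phase \cite{linear}. There it is enough to check the law on plane waves, because all other states are superpositions of them. A nonlinear theory offers no such shortcut. A law discovered on one family of solutions may be a symmetry of the whole dynamics, or a peculiarity of that family. It may also single out an intermediate class of states, and then it becomes a tool for finding them.

We study this question for the nonlinear Schroedinger equation of Nobre, Rego-Monteiro and Tsallis \cite{NRT}, which is related to nonextensive statistical mechanics \cite{T88}. Plastino and Tsallis \cite{PT} transformed its one-dimensional $q$-plane waves to uniformly moving and uniformly accelerated frames, and deduced that a potential should couple to $\Phi^q$. Their solutions were later incorporated \cite{PSNT} into the two-field version of the theory \cite{NRT12}. Other known solutions include $q$-Gaussian packets \cite{CPP}, travelling waves \cite{BN}, Lorentzian solitary waves \cite{Lor}, and the similarity reductions of Ref.~\cite{GPPT}, where the Lie point symmetries of the free one-dimensional equations were computed and contain no boosts. As far as we know, the law of Ref.~\cite{PT} has been established only for $q$-plane waves, which are not square integrable in more than one dimension. We first extend the law and find its exact domain of validity. We then construct square integrable solutions that obey it, and finally classify the states in that domain.

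The equation, in $d$ dimensions and with the coupling of Ref.~\cite{PT}, reads
\begin{equation}\label{nrt}
i\hbar\frac{\partial}{\partial t}\left(\frac{\Phi}{\Phi_0}\right)
=-\frac{1}{2-q}\frac{\hbar^2}{2m}\nabla^2\left(\frac{\Phi}{\Phi_0}\right)^{2-q}
+V\left(\frac{\Phi}{\Phi_0}\right)^{q}\qquad(1<q<2).
\end{equation}
Put $n=1/(q-1)$, and introduce a complex function $W$ through
\begin{equation}\label{defW}
\frac{\Phi}{\Phi_0}=\exp_q\!\left(\frac{iS}{\hbar}\right)=\left(\frac{in\hbar}{W}\right)^{n},
\qquad W=S+in\hbar ,
\end{equation}
where $\exp_q u=[1+(1-q)u]^{1/(1-q)}$. By a {\it state} we mean a continuous function $\Phi$ on $\R^d\times I$, together with a continuous determination of $(\Phi/\Phi_0)^{q-1}=in\hbar/W$, that is smooth and solves \eq{nrt} away from its zeros, or {\it nodes}. Here $I$ is an open time interval containing $0$, and $\Phi(\cdot,0)\not\equiv0$. Thus $W$ never vanishes, and it is infinite exactly at the nodes. A state is {\it free} if $V=0$.

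For $u=\Phi/\Phi_0$ we have $i\hbar u_t=-u^qW_t$ and $u^{1-q}\nabla u=(i/\hbar)u\nabla W$. Hence \eq{nrt} is equivalent to
\begin{equation}\label{W}
W_t+\frac{(\nabla W)^2}{2m}+V=\frac{q-1}{2m}\,W\nabla^2W .
\end{equation}
Squares and scalar products of complex vectors are always taken without conjugation. The $q$-plane waves are the free solutions
\begin{equation}\label{plane}
W=p\cdot x-\frac{p^2}{2m}\,t+s .
\end{equation}
Those of Ref.~\cite{NRT} have real $p=\hbar k$ and $s=in\hbar$. As in Ref.~\cite{CPP}, we allow complex constants. Since $W\ne0$, the real and imaginary parts of $p$ must be parallel, so these states depend on a single coordinate.

Let us now pass to a frame whose origin follows an arbitrary smooth trajectory $\xi(t)$. Given a free state, we set
\begin{equation}\label{law}
\widetilde W(x,t)=W(x+\xi,t)+\chi,\qquad
\chi=-m\dot\xi\cdot x-\frac m2\int_0^t\dot\xi^2\,dt' .
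\end{equation}
The function $\chi$ is the one known from the linear theory \cite{linear}. For $\xi=vt$ and $\xi=at^2/2$, applying \eq{law} to \eq{plane} gives the solutions of Ref.~\cite{PT}. In general, substitution yields
\begin{equation}\label{defect}
\widetilde W_t+\frac{(\nabla\widetilde W)^2}{2m}+m\ddot\xi\cdot x
-\frac{q-1}{2m}\,\widetilde W\nabla^2\widetilde W
=-\frac{q-1}{2m}\,\chi\,(\nabla^2W)(x+\xi,t).
\end{equation}
We call a free state {\it covariant} if $\widetilde W$ solves \eq{W} with $V=m\ddot\xi\cdot x$, wherever it is finite and nonzero, for at least one trajectory that is not constant on any time interval. For such a trajectory $\chi\neq0$ on a dense set. Moreover, $W$ is affine in $x$ on any open set where $\widetilde W=0$. It follows from \eq{defect} that {\it a free state is covariant if and only if, away from its nodes,}
\begin{equation}\label{cov}
\nabla^2W=0,\qquad W_t+\frac{(\nabla W)^2}{2m}=0,
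\end{equation}
{\it and the law then holds for every trajectory.} For $q=1$ the right hand side of \eq{defect} disappears, and every state transforms. For $q>1$ the condition is a real restriction, which excludes, for instance, the one-dimensional $q$-Gaussian packets. The system (\ref{cov}) also arises in the study of solutions shared by the Hamilton--Jacobi and linear Schroedinger equations \cite{TdC}, and in Zhao's work on power series with nilpotent Hessian \cite{Zhao}.

No other pointwise law does better. Suppose that $\widetilde W=G(W(x+\xi,t),x,t)$, with $G$ smooth and holomorphic in its first argument, takes all the waves (\ref{plane}) into solutions with $V=m\ddot\xi\cdot x$. Put $m=1$, denote $\partial/\partial W$ by a prime, and work locally where $G$, $G'$ and $\ddot\xi$ are nonzero. The terms of degrees two, one and zero in $p$ give
\begin{equation}
G'^2-G'=\frac{GG''}{n},\qquad
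G'(\dot\xi+\nabla G)=\frac{G\nabla G'}{n},\qquad
G_t+\frac{(\nabla G)^2}{2}+\ddot\xi\cdot x=\frac{G\nabla^2G}{2n}.
\end{equation}
The first equation integrates to $G'=1+\gamma(x,t)G^n$, and the second then becomes $G'\dot\xi+\nabla G=G^{n+1}\nabla\gamma/n$. Differentiating this relation with respect to $W$, and using it once more, we get $G^nG'\nabla\gamma=(1+1/n)G^nG'\nabla\gamma$. Thus $\nabla\gamma=0$, and $G$ is a function of $W-\dot\xi\cdot x$ and $t$. With these two arguments held fixed, $x$ enters the third equation only through $(1-G')\ddot\xi\cdot x$. Hence $G'=1$, and the third equation gives $G=W+\chi+{\rm const}$. The additive constant does not affect the criterion (\ref{cov}).

We now construct new solutions. Take $d=2$ and the potential $V=-F(t)\cdot x+V_0(t)$ of an arbitrary uniform force. Consider the ansatz
\begin{equation}\label{vortex}
W=\frac{A}{\zeta}+B\zeta+m\dot X\cdot(x-X)+s(t),\qquad
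\zeta=(x_1-X_1)+i(x_2-X_2),
\end{equation}
where $X(t)$ is a real trajectory and $A\neq0$, $B$ are complex constants. The function $f=A/\zeta+B\zeta$ satisfies $\nabla^2f=(\nabla f)^2=0$ and $f_t=-\dot X\cdot\nabla f$. The right hand side of \eq{W} therefore vanishes, and its left hand side equals $(m\ddot X-F)\cdot(x-X)+\dot s-m\dot X^2/2+V(X,t)$. The ansatz is a solution precisely when
\begin{equation}\label{newton}
m\ddot X=F,\qquad \dot s=\frac m2\dot X^2-V(X,t).
\end{equation}
Thus $X$ obeys Newton's equation, and $s$ is the classical action. The law (\ref{law}) maps this family into itself, replacing $X$ by $X-\xi$.

To obtain a state we must ensure that $W$ has no zeros. Take $A>0$, $B=-b<0$ and $s$ real. Then ${\rm Im}\,W=-(b+A/|\zeta|^2)\,{\rm Im}\,\zeta$, so zeros can occur only for real $\zeta$, where $W=A/\zeta+(m\dot X_1-b)\zeta+s$. There are none provided that
\begin{equation}\label{regular}
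s^2<4A\,(m\dot X_1-b).
\end{equation}
In that case $\zeta W$ is a zero-free polynomial in $x_1,x_2$, and $|W|$ grows linearly in all directions. If $n\ge2$ is an integer, the three powers of $\Phi$ in \eq{nrt} are proportional to $W^{-n}$, $W^{1-n}$ and $W^{-1-n}$. They are smooth rational functions on the whole plane, so \eq{nrt} holds at $x=X$ as well. Since $|\Phi|^2=O(|x|^{-2n})$, {\it for $q=3/2,\,4/3,\,5/4,\dots$ we obtain smooth, square integrable vortices of charge $n$, whose core follows the classical trajectory exactly.} By comparison, the maximum of the accelerated $q$-plane wave of Ref.~\cite{PT} with $k=0$ lies at $x=-at^2/6$, and has only one third of the classical acceleration.

The simplest example has $F=0$, $X=(vt,0)$ with $v>0$, $b=mv/2$ and $A=mvR^2/2$. In the constant potential $V_0=mv^2/2$ we may take $s=0$, which gives the rigidly moving solitary wave
\begin{equation}\label{ring}
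\frac{\Phi}{\Phi_0}=\left[\frac{2in\hbar}{mv}\,\frac{\zeta}{R^2+|\zeta|^2}\right]^n,
\qquad \zeta=x_1-vt+ix_2 .
\end{equation}
With $V=0$, the same initial data give $s=mv^2t/2$. This is a covariant state for $|t|<2R/v$, and it becomes infinite at a point at each end of that interval. Under a general force, $s$ remains zero if $V_0(t)$ is chosen so that $V(X,t)=m\dot X^2/2$. The vortex is then regular as long as $m\dot X_1>b$. In particular, it exists for all times under any force directed along $x_2$. In a static linear potential, on the other hand, $s$ grows as $t^3$ and the lifetime is finite.

Let us turn to the converse. {\it Consider a covariant free state that is bounded or square integrable at $t=0$, and write $W_0=W(\cdot,0)$. Then:
(i) if it has no nodes, it is a $q$-plane wave, for every $d$;
(ii) if $d=2$, either it is a $q$-plane wave, or $n$ is an integer and, up to a reflection, it is a vortex (\ref{vortex}) with $V=0$;
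(iii) if $d=3$ and $1/W_0$ is real analytic, it is a $q$-plane wave or a planar vortex extended along a straight line.}
For $d=1$ there can be no nodes, because an affine function cannot diverge at a finite point. The hypothesis at $t=0$ is necessary, as the static solution $W\propto e^{x_1+ix_2}$ shows. In the proofs we put $m=1$, and $C$ denotes various constants.

All three proofs use complex characteristics. By Poisson's formula, $W$ and $W_t$ extend holomorphically in $x$ near any point that is not a node, and to all of $\C^d$ if there are no nodes. The equations (\ref{cov}) persist there, and imply that $\nabla W$ is constant along the curves $\dot x=\nabla W$. Therefore
\begin{equation}\label{char}
x=y+t\nabla W_0(y),\qquad \nabla W(x,t)=\nabla W_0(y),\qquad
W(x,t)=W_0(y)+\frac t2\,[\nabla W_0(y)]^2 .
\end{equation}
This holds locally for small $t$, and for all $y\in\C^d$ and $t\in I$ in the nodeless case. If $H$ is the Hessian of $W_0$, that of $W$ is $H(1+tH)^{-1}$. Its trace vanishes for all small $t$, so $H$ is nilpotent \cite{Zhao}. Since any time may be taken as the initial one, \eq{char} also shows that $W$ is analytic in $(x,t)$ away from the nodes.

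It follows that $W$ coincides with any analytic solution of (\ref{cov}) that has the same initial values and is defined on a connected open subset of $\R^d\times I$ meeting $t=0$. Indeed, the set of points near which the two agree is nonempty by \eq{char}. It is relatively closed, because $W$ is finite, and hence analytic, at its limit points. It thus suffices to identify $W_0$.

To prove (i) we first show that
\begin{equation}\label{bounded}
\{\,y\in\C^d:\ y+\tau\nabla W_0(y)=0\ \mbox{ for some }\tau\in\C,\ |\tau|\le\epsilon/2\,\}
\quad\mbox{is bounded}
\end{equation}
for some $\epsilon>0$. The argument is that of Hartogs' lemma. By the implicit function theorem, $y+\tau\nabla W_0(y)=x$ has a holomorphic solution $y=Y(x,\tau)$ for small $x$ and $|\tau|\le\epsilon$. For real $\tau$ it equals $x-\tau\nabla W(x,\tau)$, which is entire in $x$. Let $Y_k$ be its homogeneous part of degree $k\ge1$ in $x$. The functions $k^{-1}\log\max_{|x|=1}|Y_k(x,\tau)|$ are subharmonic in $\tau$. By Cauchy's estimates they are uniformly bounded above in the disk, and tend to $-\infty$ uniformly on its real diameter. The two-constants theorem, applied in each half disk, shows that they tend to $-\infty$ on compact subsets of the open disk. So $Y$ is holomorphic on $\C^d\times\{|\tau|<\epsilon\}$. The identity $Y(y+\tau\nabla W_0(y),\tau)=y$ holds for real $\tau$, and hence for complex $\tau$. Every point of the set (\ref{bounded}) is therefore a value of $Y(0,\tau)$, which proves the claim.

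The main step is an exact formula for the averages of $\log W_0$. Adding a dummy coordinate if necessary, we may assume that $d=2\ell$ is even. Since $W_0$ has no zeros, $\log W_0$ is real analytic on $\R^d$. Its average $M(x,\rho)$ over the ball of center $x$ and radius $r=\sqrt{2\rho}$ is then analytic for all $x\in\R^d$ and $\rho\ge0$. Define $\Lambda=\partial_\rho^{\ell}(\rho^\ell M)/\ell!$. By Taylor's formula,
\begin{equation}\label{invert}
M(x,\rho)=\ell\int_0^1(1-\theta)^{\ell-1}\Lambda(x,\theta\rho)\,d\theta .
\end{equation}
For small $\rho$, Pizzetti's expansion \cite{CH} gives
\begin{equation}
M=\sum_{j\ge0}\frac{\ell!\,(\rho/2)^j}{j!\,(j+\ell)!}\,\nabla^{2j}\log W_0,
\qquad\mbox{so that}\qquad
\Lambda=\sum_{j\ge0}\frac{(\rho/2)^j}{(j!)^2}\,\nabla^{2j}\log W_0 .
\end{equation}
The equations (\ref{cov}) imply $\nabla^2\phi(W)=-2\partial_t\phi'(W)$ for any holomorphic $\phi$, an identity used for powers and exponentials in Ref.~\cite{Zhao}. Iterating it, we find $\nabla^{2j}\log W=-2^j(j-1)!\,\partial_t^jW^{-j}$ for $j\ge1$. Hence
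\begin{equation}
\Lambda=\log W_0+\sum_{j\ge1}\frac{\rho^j}{j!}\,
\partial_t^{j-1}\!\left[W^{-j}\,\partial_t\log W\right]_{t=0}.
\end{equation}
This is Lagrange's series for $\log W(x,\tau)$, where $\tau$ is the small complex root of $\tau W(x,\tau)=\rho$. In other words,
\begin{equation}\label{tau}
\tau=\rho\,e^{-\Lambda(x,\rho)} .
\end{equation}
The right hand side continues this root analytically to all $\rho\ge0$.

Now differentiate $\tau W(x,\tau)=\rho$ with respect to $x$ and $\rho$, and set $x=0$. This shows that $y=-\tau\nabla W(0,\tau)$ equals $\nabla_x\tau/\partial_\rho\tau$, which is meromorphic in a complex neighborhood of the half line $\rho\ge0$. For small $\rho$, \eq{char} gives
\begin{equation}\label{crit}
y+\tau\nabla W_0(y)=0,\qquad \tau W_0(y)+\frac{y^2}{2}=\rho .
\end{equation}
Because $W_0$ is entire, these identities hold on the whole half line, apart from isolated poles of $y$. By (\ref{bounded}), $|\tau|\le\epsilon/2$ forces $y$, and then $\rho$, to be bounded. Thus $|\tau|\ge\epsilon/2$ for large $\rho$, and \eq{tau} gives ${\rm Re}\,\Lambda\le\log(1+\rho)+C$. Denoting by $\langle\cdot\rangle_r$ the average over $|x|<r$, we deduce from \eq{invert} that
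\begin{equation}\label{jensen}
\langle\log|W_0|\rangle_r\le2\log r+C\qquad(r\ge1).
\end{equation}
Since $\log^+|1/W_0|\le C(1+|\Phi|^2)$, the hypothesis at $t=0$ makes the averages of $\log^+|1/W_0|$ bounded, and a dummy coordinate does not change this. Hence $\langle\log^+|W_0|\rangle_r=O(\log r)$.

This average controls the maximum, because every complex harmonic function $h$ on $\R^d$ satisfies
\begin{equation}\label{submean}
\max_{|x|\le r/2}\log^+|h|\le C\,\bigl(1+\langle\log^+|h|\rangle_r\bigr),
\end{equation}
with $C$ depending only on $d$. To see it, let $0\le u\le K$ be continuous and subharmonic in the complex disk $|z|\le\kappa$. In each half disk, $u$ is at most the half-plane Poisson integral of its values on the diameter, plus $CK|{\rm Im}\,z|/\kappa$ near the origin. Averaging over a small disk centered at $0$ gives $u(0)\le\eta K+C_\eta\int_{-\kappa}^{\kappa}u$ for any $\eta>0$. By Poisson's formula, a harmonic function in the unit ball extends to a polydisk of radius $\kappa(d)$, with its maximum increased by at most a constant factor. We apply the one-variable estimate to $\log^+|h|$ in each coordinate in turn, and rescale. For any ball $\mathcal B$ centered at $x$, and any $\eta>0$, this yields
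\begin{equation}
\log^+|h(x)|\le\eta\max_{\mathcal B}\log^+|h|
+C_\eta\bigl(1+\langle\log^+|h|\rangle_{\mathcal B}\bigr).
\end{equation}
We finish with the absorption device familiar from the estimates for powers of harmonic functions \cite{FS}. Give $\mathcal B$ the radius $(r-|x|)/2$, and let $Q$ be the maximum of $(1-|x|/r)^d\log^+|h(x)|$ over $|x|\le r$. Then $Q\le2^d\eta Q+C_\eta(1+2^d\langle\log^+|h|\rangle_r)$, and the choice $\eta=2^{-d-1}$ proves \eq{submean}.

The harmonic function $W_0$ therefore has polynomial growth, and is a polynomial. Let $k$ be its degree and $P$ its leading homogeneous part. On the ray with direction $\omega$ we can write $W_0(\sigma\omega)=P(\omega)\prod_{j=1}^k(\sigma-\sigma_j)$ whenever $P(\omega)\ne0$. The radial average of each $\log|\sigma-\sigma_j|$ is at least $\log r-C$, uniformly in $\sigma_j\in\C$, and $\log|P|$ is integrable on the sphere. Hence
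\begin{equation}\label{lower}
\langle\log|W_0|\rangle_r\ge k\log r-C,
\end{equation}
and \eq{jensen} gives $k\le2$. If $k=2$, then $H$ is a constant nilpotent matrix, and \eq{crit} makes $y=-\tau(1+\tau H)^{-1}\nabla W_0(0)$ and $\rho$ polynomials in $\tau$. So $|\tau|\to\infty$ as $\rho\to\infty$. Equations (\ref{tau}) and (\ref{invert}) then give $\langle\log|W_0|\rangle_r-2\log r\to-\infty$, contradicting \eq{lower}. Thus $W_0$ is affine, which proves (i).

For (ii), put $z=x_1+ix_2$. Nilpotency of $H$ means that $\partial_z\partial_{\bar z}W_0=0$ and $\partial_z^2W_0\,\partial_{\bar z}^2W_0=0$. On a component of the complement of the nodes, one of the last two factors vanishes identically. After a reflection if necessary,
\begin{equation}\label{fz}
W_0=f(z)+c\bar z
\end{equation}
there, with $f$ holomorphic and $c$ constant. At the boundary of the component, $1/f$ tends to zero. By Rad\'o's theorem \cite{Rudin}, a continuous function that is holomorphic wherever it is nonzero is holomorphic. Applied near a boundary point to $1/f$, extended by zero, it shows that the point is an isolated pole. Hence \eq{fz} holds in the whole plane, with $f$ meromorphic. If $c=0$, the entire function $1/W_0$ is bounded or belongs to $L^{2n}$, so it is constant.

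Suppose that $c\neq0$. The absence of zeros then forces $f$ to be rational. This is a case of Balk's Picard-type theorems for polyanalytic functions \cite{Balk}, and we include a short proof. Choose the origin away from the poles, and write $f=f_2/f_1$, with $f_1,f_2$ entire and without common zeros. The continuous function $f_2+c\bar zf_1$ never vanishes. On $|z|=r$, its product with $z$ is $zf_2+cr^2f_1$, which therefore has winding number one. By the argument principle,
\begin{equation}\label{once}
\mathcal F(z)=-zf(z)/c\quad\mbox{takes the value $r^2$ exactly once in $|z|<r$},
\end{equation}
counting multiplicity. Each $w\in[r^2,2r^2]$ is thus taken at most once in $|z|<r$. For $r>1$ it is not taken in a fixed neighborhood of the origin, so its Nevanlinna counting function obeys $N(r,w)\le\log r+C$. The first main theorem, in the Ahlfors--Shimizu form \cite{Hayman}, bounds the characteristic of $\mathcal F$ by
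\begin{equation}
T(r)\le N(r,w)+\frac1{2\pi}\int_0^{2\pi}\log\frac{1}{[\mathcal F(re^{i\theta}),w]}\,d\theta ,
\end{equation}
where $[\cdot,\cdot]$ is the chordal distance. The average of the integrand over $w\in[r^2,2r^2]$ is $O(\log r)$, uniformly in the value of $\mathcal F$. Hence $T(r)=O(\log r)$, which implies that $\mathcal F$ is rational \cite{Hayman}.

For large $r$, a finite pole of order $j$ contributes $j$ solutions to the count (\ref{once}). A growth $f\sim\alpha z^k$, with $k\ge2$ or with $k=1$ and $|\alpha|>|c|$, contributes $k+1$ solutions. Consequently, every zero-free function (\ref{fz}) with $c\ne0$ has the form
\begin{equation}\label{rational}
W_0=\alpha z+c\bar z+s_0+\frac{A}{z-z_0},\qquad|\alpha|\le|c| .
\end{equation}
If $A=0$ we have a $q$-plane wave. Suppose that $A\neq0$ and $|\alpha|=|c|$, so that the affine part maps the plane onto a line. If that line missed the origin, $W_0$ would have winding number zero on large circles, whereas one simple pole and no zeros require $-1$. So the line contains the origin. Then $W_0$ tends to zero along a half line and is bounded on a half strip, and $\Phi$ is neither bounded nor square integrable. There remains $A\ne0$ and $|\alpha|<|c|$. This is \eq{vortex} at $t=0$, with $\dot X_1+i\dot X_2=2c$ and $B=\alpha-\bar c$. Near the core $\Phi$ behaves as $\zeta^n$, so it is single valued only if $n$ is an integer. This proves (ii).

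For (iii), $W_0$ is meromorphic in a connected complex neighborhood of $\R^3$, and we may assume that $H\not\equiv0$. The highest power of $H$ that does not vanish identically is symmetric and has rank one. It is therefore proportional to $\nu\nu^{T}$, where $\nu^2=0$ and $H\nu=0$. Write $\nu=(1-\mu^2,\,i(1+\mu^2),\,2\mu)$, with $\mu$ meromorphic. We claim that $\mu$ is constant, so suppose that it is not. Let a prime now denote $d/d\mu$. The vectors $\nu,\nu'$ span the plane $\nu^\perp$, and $\nu\cdot\nu''=-4$. If $H^2\not\equiv0$, then $H\nu'$ is a nonzero multiple of $\nu$, and we put $e=\nu$. If $H^2\equiv0$, then $H\nu'=0$ and $H\nu''$ is a nonzero multiple of $\nu$, and we put $e=\nu'$. In both cases, differentiating $He=0$ gives
\begin{equation}
\sum_k e_k\,\partial_i\partial_j\partial_kW_0=-(\partial_i\mu)\,(He')_j .
\end{equation}
Symmetry in $i$ and $j$ implies $\nabla\mu=\lambda\nu$ for some function $\lambda$. Taking the curl shows that $\nabla\lambda-\lambda^2\nu'$ is parallel to $\nu$. It follows that $\nabla^2\mu=(\nabla\mu)^2=0$.

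The generic level sets of $\mu$ consist of pieces of complex planes with normal $\nu(\mu)$. If $\mu$ had points of indeterminacy, they would form a complex curve lying in the closure of every level set. A branch of that curve would be orthogonal to infinitely many vectors $\nu(\mu)$, which is impossible because they span $\C^3$. Thus $\mu$ is a smooth map from $\R^3$ to the Riemann sphere satisfying $\nabla^2\mu=(\nabla\mu)^2=0$, that is, a harmonic morphism. By the theorem of Baird and Wood \cite{BW}, a nonconstant harmonic morphism from $\R^3$ to a surface is an orthogonal projection onto a plane followed by a weakly conformal map. So $\nabla\mu=\lambda\nu(\mu)$ is orthogonal to a fixed real vector. This allows only finitely many values of $\mu$, a contradiction.

We may now rotate the axes so that $\nu=(1,i,0)$. Then $\partial_{\bar z}W_0=c$ is constant and $\partial_3^2W_0=0$. Hence $W_0=c\bar z+f(z)+x_3g(z)$, a form known for polynomials with nilpotent Hessian \cite{BE}. The nodes fill vertical lines, and Rad\'o's theorem on horizontal planes shows as before that $f$ and $g$ are meromorphic. If $c=0$, the planar argument makes them constant. If $c\neq0$, the solution of (\ref{cov}) with these data is
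\begin{equation}
W=c\bar z+\Bigl(f+x_3g-\frac t2\,g^2\Bigr)(z-2ct).
\end{equation}
It has no zeros on any horizontal plane at any time in $I$. By \eq{rational}, the bracket is always a rational function with only simple poles and at most linear growth. The same is then true of $g^2$, so $g$ is constant. Near a pole of $f$, the function $f+c\bar z$ takes all sufficiently large values. If $f$ has a pole and $g\ne0$, then $W_0$ vanishes somewhere for large $|x_3|$, which is excluded. Thus either $W_0$ is affine, or it is independent of $x_3$ and (ii) applies. This proves (iii).

We have determined the range of the transformation law of Plastino and Tsallis. It extends to every translational motion in every dimension, no other pointwise law can replace it, and it holds exactly for the states with harmonic $\Phi^{1-q}$. Among bounded or square integrable states without nodes, it holds for the $q$-plane waves alone. Allowing nodes brings in one further family, the vortices that exist when $1/(q-1)$ is an integer. They are square integrable in the plane, and their core responds to a uniform force exactly as a classical particle does. In three dimensions, no square integrable state obeys the law if it is nodeless or has analytic $\Phi^{q-1}$. We have not classified states with nodes for $d\ge4$, nor nonanalytic ones for $d=3$. The stability of the vortices, and their description in the two-field theory, also remain open.

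\end{document}
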